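\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[a4paper,margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\bp}{\mathbf p}
\newcommand{\ba}{\mathbf a}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dw}{\,d\omega}
\newcommand{\dww}{\,d\omega\,d\tilde\omega}
\allowdisplaybreaks

\title{Weak order one for temporal numerical approximations of three-dimensional stochastic wave equations with rough multiplicative noise}
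\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the exponential Euler scheme for the stochastic wave equation in three space dimensions has weak order one. The drift and diffusion coefficients may be nonlinear, and the spatial correlation of the noise may be $|x|^{-\alpha}$ with any $\alpha\in(0,2)$, which is the whole range allowed by Dalang's condition. The strong order is at most $1-\alpha/2$ in general. Thus the weak order, which is commonly expected to be twice the strong order, does not deteriorate at all as the noise becomes rough. It remains one even for some noises for which no method based on the noise increments has a positive strong order. For the hyperbolic Anderson model we compute the leading error term of the second moment and so show that order one is optimal. The proof deforms the time grid, follows the resulting motion of light rays, and represents the derivative of the law by a random differential operator of order three.
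\end{abstract}

\tableofcontents

\section{Introduction}

Stochastic wave equations describe waves that are excited by random forces or travel through a fluctuating medium. Their solutions have to be computed numerically, and often the quantity of interest is an expectation. Accuracy is then measured by the weak error, that is, the error in the expectation of a test functional, rather than by the strong (mean square) error. The working rule of the subject is that the weak order is twice the strong order. For rough noise this rule is discouraging, since the strong order of standard schemes is limited by the H\"older exponent of the solution.

Strong rates for stochastic wave equations can be found in, e.g., \cite{ACLW,CDL,CQ,Walsh,Wang}. Weak rates for additive noise were obtained in \cite{Hau,KLP,KLL,Wang}. For multiplicative noise, the parabolic case was treated in \cite{BD,Deb}, and spectral truncations of wave equations in \cite{HM,JJW}.

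Time discretisations of wave equations with multiplicative noise were taken up by Cox, Jentzen, and Lindner \cite{CJL}, whose work is our starting point. They proved weak order $1-\eps$, twice the strong order, for the exponential Euler scheme applied to the one-dimensional equation with white noise and an affine diffusion coefficient. Their abstract theorem needs four bounded Fr\'echet derivatives of the diffusion coefficient on $L^2\times H^{-1}$, and they left nonlinear Nemytskii coefficients and lower bounds open. Recently Cui, Jin, Liu, and Sheng \cite{CJLS} obtained a first-order error expansion and sharpness for nonlinear coefficients in one dimension. Their noise is of trace class, so the strong order is already one.

We consider the equation in physical space,
\begin{equation}\label{eq:swe}
\partial_t^2u=\Delta u+b(u)+\sigma(u)\dot W\quad\text{on }[0,T]\times\R^3,\qquad (u,\partial_tu)|_{t=0}=(u_0,v_0),
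\end{equation}
where the Gaussian noise $\dot W$ is white in time and has spatial correlation $f$. For $f(x)=|x|^{-\alpha}$ a function-valued solution exists if $\alpha<2$, and for $\sigma\equiv1$ only then \cite{Dal}. Its H\"older exponent is essentially $1-\alpha/2$ \cite{DS}. The working rule therefore predicts the weak order $\min\{1,2-\alpha\}$, which tends to zero as $\alpha\to2$. We know of no proof of even this order for general $\sigma$. The following special case of our results shows that the true order is much better.

\begin{theorem}\label{thm:intro}
Let $T\in(0,\infty)$, $\alpha\in(0,2)$, $f(x)=|x|^{-\alpha}$, $u_0\in C_b^2(\R^3)$, $v_0\in C_b^1(\R^3)$, and let $\sigma,b\in C^3(\R)$ have bounded derivatives of orders one to three. Let $u$ be the mild solution of \eqref{eq:swe} and put $\mathbf A(v,w)=(w,\Delta v)$. For $N\in\N$ and $h=T/N$ let $(U^N_0,V^N_0)=(u_0,v_0)$ and
\begin{equation}\label{eq:scheme}
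(U^N_{k+1},V^N_{k+1})=e^{h\mathbf A}\Big(U^N_k,\;V^N_k+h\,b(U^N_k)+\sigma(U^N_k)\big(W_{(k+1)h}-W_{kh}\big)\Big).
\end{equation}
Then the following holds.
\begin{enumerate}[(i)]
\item For every $F\in C^3(\R^n)$ whose derivatives up to order three grow at most polynomially,
\[
\sup_{N\in\N}\ \sup_{x_1,\dots,x_n\in\R^3}N\,\Big|\E\big[F(u(T,x_1),\dots,u(T,x_n))\big]-\E\big[F(U^N_N(x_1),\dots,U^N_N(x_n))\big]\Big|<\infty .
\]
\item If $u_0=v_0=0$, $b=0$, and $\sigma(v)=1+\gamma v$ with $\gamma\in\R$, then for every $x\in\R^3$
\[
\lim_{N\to\infty}N\big(\E|U^N_N(x)|^2-\E|u(T,x)|^2\big)\in(0,\infty),\qquad
\inf_{N\in\N}N^{2-\alpha}\,\E|U^N_N(x)-u(T,x)|^2>0 .
\]
\end{enumerate}
\end{theorem}

So a bias of size $\eps$ requires $O(\eps^{-1})$ time steps for every $\alpha$. For $\alpha>1$ the working rule would call for $\eps^{-1/(2-\alpha)}$ steps. Item~(i) follows from our main result, Theorem~\ref{thm:main}, which also covers the torus, more general correlations, and integral functionals of the solution at several times. Corollary~\ref{cor:zero} gives a noise for which the weak order is one although no positive strong order is possible. Weak orders that stay positive while the strong order tends to zero are also known in rough volatility models \cite{Gas}.

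The proof does not estimate derivatives of a Kolmogorov equation in Sobolev norms. We pass continuously from step size $h$ to step size $h/2$ by moving every second time node. By Kirchhoff's formula the numerical solution depends on the noise along a tree of broken light rays, and this tree moves with the nodes. The law of the solution sees the motion through a single derivative of $f$, and in $\R^3$ the gradient of $|x|^{-\alpha}$ is locally integrable exactly when $\alpha<2$. Two backward light cones that nearly coincide produce a further singularity. It is compensated by the fact that nearly parallel rays move at nearly the same velocity (Lemma~\ref{lem:two}). The derivative of the law is then written as the expectation of a random differential operator applied to the test function (Proposition~\ref{prop:rep}). The natural second-order coefficient of this operator is too singular to be placed inside a stochastic integral when $\alpha$ is close to $2$. Adding a third-order term allows us to keep it in Lebesgue integrals only.

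Several ingredients have precedents. Broken light rays underlie the moment formula of Dalang, Mueller, and Tribe \cite{DMT}. The convolution of two spherical measures is used by Hu, Huang, and Nualart \cite{HHN}. The gain for parallel rays is the geometric fact behind null form estimates \cite{KM}. Differentiating an expectation through a covariance goes back to Gaussian interpolation \cite{Sle}, and the joint propagation of first- and second-order coefficients is familiar from Bouleau's error calculus \cite{Bou}.

Our results have limits. As in \cite{CJL}, the rate concerns the discretisation of time only. Our test functionals depend on the displacement and include point values, but they do not exhaust the class $C_b^4(L^2\times H^{-1})$ used in \cite{CJL}. We do not treat domains with boundary. We also do not treat dimension two, where $\nabla f$ fails to be locally integrable for $\alpha\ge1$.

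Section~\ref{sec:prelim} contains the geometric estimates and a reduction to smooth data. Section~\ref{sec:weak} proves the upper bound. Section~\ref{sec:anderson} proves the lower bounds for the hyperbolic Anderson model and deduces Theorem~\ref{thm:intro}.

\subsection{Setting}

We write $d\omega$ for the uniform probability measure on the unit sphere $\Sp\subseteq\R^3$ and $\|\cdot\|_m$ for the norm of $L^m(\mathbb P)$.

\begin{setting}\label{set:main}
Let $T\in(0,\infty)$, let $\cL$ be $\{0\}$ or $\mathbb Z^3$, and put $|x|_*=\min\{\operatorname{dist}(x,\cL),1/2\}$. Let $\psi\colon(0,\infty)\to[1,\infty)$ be non-increasing with
\[
\Psi=\int_0^1\psi(\rho)(1-\log\rho)\,d\rho<\infty .
\]
Let $f\in C^1(\R^3\setminus\cL,[0,\infty))$ be even and $\cL$-periodic with
\begin{equation}\label{eq:H}
|x|_*\,f(x)+|x|_*^2\,|\nabla f(x)|\le\psi(|x|_*),\qquad x\notin\cL,
\end{equation}
and assume that $f(x)=\int e^{\mathrm i\xi\cdot x}\mu(d\xi)$ in the sense of distributions for a non-negative tempered measure $\mu$. Let $\cH$ be the Hilbert space obtained from $C_c^\infty(\R^3)$ with the form $\iint f(x-y)\phi(x)\tilde\phi(y)\,dx\,dy$, and let $W$ be a cylindrical Wiener process on $\cH$. Let $\sigma,b,u_0,v_0$ be as in Theorem~\ref{thm:intro}, and let $g\in C_b^1([0,T]\times\R^3)$ be the free wave with data $(u_0,v_0)$. Put $\lfloor t\rfloor_0=t$ and $\lfloor t\rfloor_h=h\lfloor t/h\rfloor$ for $h>0$. For $h\in[0,T]$ let $u^h$ be a progressively measurable random field with bounded second moments such that
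\begin{equation}\label{eq:mild}
u^h(t,x)=g(\lfloor t\rfloor_h,x)+\int_0^t\!\!\int_\Sp\ell\,\big[\sigma(u^h(s,y))\,W(ds,y)+b(u^h(s,y))\,ds\big]\dw,
\end{equation}
where $\ell=\lfloor t\rfloor_h-\lfloor s\rfloor_h$ and $y=x+\ell\omega$.
\end{setting}

By Kirchhoff's formula $u^0$ is the mild solution of \eqref{eq:swe}, and $u^{h}(kh,\cdot)=U^N_k$ for $h=T/N$. The choice $\cL=\mathbb Z^3$ with periodic initial data gives the equation on the torus.

The stochastic integral is the usual one; see \cite{Dal,DQ,NQ}. That is, $\int_0^t\int_\Sp\ell Z(s,\omega)W(ds,x+\ell\omega)\dw$ is the It\^o integral of the $\cH$-valued process given by the image of the measure $\ell Z(s,\omega)\dw$ under $\omega\mapsto x+\ell\omega$. Two such integrals have the covariation
\begin{equation}\label{eq:cov}
\int_0^t\iint\ell\tilde\ell\,f(x+\ell\omega-\tilde x-\tilde\ell\tilde\omega)\,Z(s,\omega)\tilde Z(s,\tilde\omega)\dww\,ds .
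\end{equation}

For a kernel equal to $\psi(|x|)/|x|$ near the origin, Dalang's condition reads $\int_0^1\psi<\infty$. The condition $\Psi<\infty$ asks for one logarithm more. Setting~\ref{set:main} includes all Riesz kernels with $\alpha\in(0,2)$. It also includes the covariance operators $(1-\Delta)^{-s}$ on $\R^3$ and on the torus for all $s>1/2$.

The letter $C$ denotes constants that depend only on $T$, on the moment exponent in use, and on upper bounds for $\Psi$, $\|g\|_{C^1_b}$, $|\sigma(0)|$, $|b(0)|$, and the first three derivatives of $\sigma$ and $b$. Constants $C_*$ may depend on all the data.

\section{Preliminaries}\label{sec:prelim}

\subsection{Integrals over one and two spheres}

Put
\[
\bar f(x)=\frac{\psi(|x|_*)}{|x|_*},\qquad \kappa(\ell)=\frac1\ell\int_0^\ell\psi(\rho)\,d\rho\quad(\ell>0).
\]
Then $f\le\bar f$ and $|\nabla f(x)|\le\bar f(x)/|x|_*$. The function $\kappa$ is non-increasing, and for $\ell\in(0,T]$
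\begin{equation}\label{eq:kappa}
1\le\psi(\ell)\le\kappa(\ell),\qquad\kappa(\ell/2)\le2\kappa(\ell),\qquad \psi(1/2)+\ell\kappa(\ell)+\int_0^T\kappa\le C .
\end{equation}
The last bound uses $\int_0^1\kappa=\int_0^1\psi(\rho)\log(1/\rho)\,d\rho$. For Borel $\phi\ge0$ and $a\in\R^3\setminus\{0\}$, polar coordinates give
\begin{equation}\label{eq:polar}
\int_\Sp\phi(|a+\ell\omega|)\dw=\frac1{2|a|\ell}\int_{||a|-\ell|}^{|a|+\ell}\phi(\rho)\,\rho\,d\rho .
\end{equation}
In particular, $\int_\Sp|a+\ell\omega|^{-1}d\omega=1/\max\{|a|,\ell\}$. Formula \eqref{eq:polar} and rotation invariance also show that the image of $\ell\tilde\ell\dww$ under $(\omega,\tilde\omega)\mapsto\ell\omega-\tilde\ell\tilde\omega$ has the Lebesgue density
\begin{equation}\label{eq:density}
v\mapsto\frac1{8\pi|v|}\,\one\big\{|\ell-\tilde\ell|\le|v|\le\ell+\tilde\ell\big\}.
\end{equation}

\begin{lemma}\label{lem:one}
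Assume Setting~\ref{set:main} and let $a\in\R^3$, $\ell\in(0,T]$. Then
\begin{enumerate}[(i)]
\item $\int_\Sp\bar f(a+\ell\omega)\dw\le C\kappa(\ell)/\ell$,
\item $\int_\Sp|a+\ell\omega|_*^{-1}\dw\le C/\ell$, and
\item $\int_\Sp\bar f(a+\ell\omega)\one\{|a+\ell\omega|_*<\eps\}\dw\le C\ell^{-2}\int_0^\eps\psi$ for $0<\eps\le\min\{\ell,1\}/2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
The directions with $|a+\ell\omega|_*=1/2$ contribute at most $2\psi(1/2)\le C\kappa(\ell)/\ell$ to (i). The rest of the sphere lies in at most $C$ balls of radius $1/2$ centred in $\cL$. After a translation it therefore suffices to bound $\int_\Sp\psi(|a+\ell\omega|)|a+\ell\omega|^{-1}d\omega$ by $2\kappa(\ell)/\ell$.

This is clear for $a=0$. Otherwise \eqref{eq:polar} bounds the integral by $1/\ell$ times the mean of $\psi$ over $[||a|-\ell|,|a|+\ell]$. If $|a|\ge\ell/2$, this interval has length at least $\ell$, so the mean is at most $\kappa(\ell)$. If $|a|<\ell/2$, the mean is at most $\psi(\ell/2)\le2\kappa(\ell)$. This proves (i), and (ii) is the case $\psi\equiv1$.

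For (iii), the sphere meets the ball of radius $\eps$ around the origin only if $|a|\ge\ell/2$. Then \eqref{eq:polar} gives the bound $\ell^{-2}\int_0^\eps\psi$ for that ball.
\end{proof}

The next lemma is the geometric core of the paper. Its dotted variables will later be velocities. We use the conventions $0/0=0$ and $c/0=\infty$ for $c>0$.

\begin{lemma}\label{lem:two}
Assume Setting~\ref{set:main}. Let $\delta>0$, and for $a\in\{1,2\}$ let $\ell_a\in(0,T]$, $\dot\ell_a\in[-\delta,\delta]$, $x_a,\dot x_a\in\R^3$. Put
\[
w=x_1+\ell_1\omega-x_2-\ell_2\tilde\omega,\qquad
\dot w=\dot x_1+\dot\ell_1\omega-\dot x_2-\dot\ell_2\tilde\omega,\qquad
\Lambda=\frac{|\dot\ell_1-\dot\ell_2|+|\dot x_1-\dot x_2|}{|\ell_1-\ell_2|+|x_1-x_2|_*}.
\]
Then
\[
\ell_1\ell_2\iint\bar f(w)\,\frac{|\dot w|}{|w|_*}\dww\le C\big[\Lambda+\delta\,\kappa(\max\{\ell_1,\ell_2\})\big].
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
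By symmetry we may assume $\ell_1\ge\ell_2$. Let $V$ be the numerator of $\Lambda$. Since $\dot w=\dot x_1-\dot x_2+(\dot\ell_1-\dot\ell_2)\tilde\omega+\dot\ell_1(\omega-\tilde\omega)$, we have
\begin{equation}\label{eq:wdot}
|\dot w|\le V+\delta|\omega-\tilde\omega| .
\end{equation}
Hence the set where $|w|_*=1/2$ contributes at most $C(V+\delta)\le C(\Lambda+\delta\kappa(\ell_1))$.

On the remaining set $|w-z|<1/2$ for one of at most $C$ points $z\in\cL$. Fix such a $z$ and put
\[
\rho=|w-z|,\qquad x=x_1-x_2-z,\qquad D=|\ell_1-\ell_2|+|x| .
\]
Then $V/D\le\Lambda$. The identity $\ell_1(\omega-\tilde\omega)=(w-z)-x-(\ell_1-\ell_2)\tilde\omega$ and \eqref{eq:wdot} give
\begin{equation}\label{eq:parallel}
|\dot w|\le V+\delta\,\frac{\rho+D}{\ell_1}.
\end{equation}

Under $\ell_1\ell_2\dww$ the vector $w-z$ has the density \eqref{eq:density} translated by $x$. The mean of this density over the centred sphere of radius $\rho$ is at most
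\[
\frac1{8\pi\max\{\rho,|x|,|\ell_1-\ell_2|\}}\le\frac3{8\pi(\rho+D)},
\]
and it vanishes unless $\rho$ lies in $I=[|x|-2\ell_1,|x|+2\ell_1]$. By \eqref{eq:parallel} the contribution of $z$ is thus at most
\[
\frac32\int_{I\cap(0,1/2)}\frac{\psi(\rho)}{\rho^2}\Big(V+\delta\,\frac{\rho+D}{\ell_1}\Big)\frac{\rho^2}{\rho+D}\,d\rho
\le\frac{3V}{2D}\int_0^{1/2}\psi+\frac{3\delta}{2\ell_1}\int_0^{4\ell_1}\psi .
\]
Here we used that $\psi$ is non-increasing and that $I$ has length $4\ell_1$. The right-hand side is at most $C\Lambda+6\delta\kappa(\ell_1)$.
\end{proof}

\subsection{Stochastic integrals and moment bounds}

\begin{lemma}\label{lem:bdg}
Assume Setting~\ref{set:main} and let $m\ge2$. For deterministic $\ell=\ell(s)\in[0,T]$ and progressively measurable $Z$,
\begin{equation}\label{eq:bdg}
\Big\|\int_0^t\!\!\int_\Sp\ell\,Z(s,\omega)\,W(ds,x+\ell\omega)\dw\Big\|_m^2\le C\int_0^t\!\!\int_\Sp\|Z(s,\omega)\|_m^2\dw\,ds .
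\end{equation}
Moreover, $u^h$ exists, is unique up to modifications, and satisfies $\sup_{h,t,x}\|u^h(t,x)\|_m\le C$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:bdg}]
By the Burkholder--Davis--Gundy inequality and \eqref{eq:cov}, the left-hand side is at most
\[
C\int_0^t\ell^2\iint f(\ell\omega-\ell\tilde\omega)\,\|Z(s,\omega)\|_m\|Z(s,\tilde\omega)\|_m\dww\,ds .
\]
Bound the product of the norms by the mean of their squares. Then Lemma~\ref{lem:one}(i) and $\ell\kappa(\ell)\le C$ give \eqref{eq:bdg}. The other statements follow from \eqref{eq:bdg} by Picard iteration and Gronwall's lemma, because $\sigma$ and $b$ are Lipschitz.
\end{proof}

\subsection{Reduction to smooth data}

We call the data \emph{smooth} if $f$, $\sigma$, and $b$ belong to $C_b^\infty$, that is, if they are bounded together with all their derivatives. The noise can then be evaluated at points. The map $y\mapsto W(t,y)$ is continuously differentiable with values in every $L^m(\mathbb P)$, and it and its derivative are bounded in these norms.

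\begin{lemma}\label{lem:smooth}
Assume Setting~\ref{set:main}.
\begin{enumerate}[(i)]
\item There are smooth data $(f_\eps,\sigma_\eps,b_\eps)$, $\eps\in(0,1/12)$, which satisfy Setting~\ref{set:main} with constants $C$ independent of $\eps$, such that the corresponding fields satisfy $\|u^{h,\eps}(t,x)-u^h(t,x)\|_2\to0$ as $\eps\to0$ for all $h,t,x$.
\item If the data are smooth, then $\|u^h(t,x)-u^0(t,x)\|_2\le C_*h$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
(i) Let $\eta_\eps$ be a standard non-negative even mollifier supported in the ball of radius $\eps$. The noise $W^\eps=\eta_\eps*W$ has correlation $f_\eps=f*\eta_\eps*\eta_\eps\in C_b^\infty$. If $|x|_*\ge4\eps$, the left-hand side of \eqref{eq:H} for $f_\eps$ is at most $6\psi(|x|_*/2)$. If $|x|_*<4\eps$, then
\[
f_\eps(x)+\eps|\nabla f_\eps(x)|\le C\eps^{-3}\int_{|v|<6\eps}\frac{\psi(|v|)}{|v|}\,dv\le C\,\frac{\kappa(\eps)}\eps .
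\]
So \eqref{eq:H} holds with $\psi_\eps(\rho)=6\psi(\rho/2)+C\kappa(\eps)\one\{\rho<4\eps\}$. Since $\eps\kappa(\eps)(1-\log\eps)\le\Psi$, the associated integral $\Psi_\eps$ is at most $C\Psi$.

Let $\sigma_\eps(v)=\hat\sigma_\eps(\eps^{-1}\sin(\eps v))$, where $\hat\sigma_\eps$ is a mollification of $\sigma$, and define $b_\eps$ in the same way. These functions lie in $C_b^\infty$ and converge pointwise to $\sigma$ and $b$. Their values at $0$ and their first three derivatives are bounded uniformly in $\eps$.

The functions $e_\eps(t,x)=\|u^{h,\eps}(t,x)-u^h(t,x)\|_2^2$ are uniformly bounded, and \eqref{eq:bdg} gives
\[
e_\eps(t,x)\le a_\eps(t,x)+C\int_0^t\!\!\int_\Sp e_\eps(s,x+\ell\omega)\dw\,ds .
\]
Here $a_\eps$ collects the second moments of the integrals of $(\sigma_\eps-\sigma)(u^h)$ against $W^\eps$, of $(b_\eps-b)(u^h)$, and of $\sigma(u^h)$ against $W^\eps-W$. Each tends to zero by dominated convergence. For the last one, note that convolution with $\eta_\eps$ is a contraction on $\cH$ which converges strongly to the identity. Along any sequence $\eps\to0$, Fatou's lemma shows that the bounded function $\limsup e_\eps$ satisfies the same inequality with $a_\eps=0$. Iterating that inequality shows that it vanishes.

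(ii) For $h>0$ put $\beta(t)=\sup_{s\le t}\sup_{x,x'}\|u^h(s,x)-u^0(s,x')\|_2/(h+|x-x'|)$, which is finite. Subtract the two equations \eqref{eq:mild} for each fixed $\omega$. The radii differ by at most $h$, and the points $y,y'$ differ by at most $h+|x-x'|$. Also $\|\delta_y-\delta_{y'}\|_\cH^2=2(f(0)-f(y-y'))\le C_*|y-y'|^2$. It\^o's isometry gives $\beta(t)^2\le C_*+C_*\int_0^t\beta^2$ with $C_*$ independent of $h$, and Gronwall's lemma applies.
\end{proof}

\section{Weak convergence rates for temporal numerical approximations of semilinear stochastic wave equations}\label{sec:weak}

\subsection{Setting}

The scheme \eqref{eq:scheme} alternates between a kick to the velocity and free propagation. A kick leaves the displacement unchanged, so a kick of length $2\delta$ equals two kicks of length $\delta$ applied at the same instant. We pull these two kicks apart by means of a parameter $\theta$. Below, $r$ is the time variable of the noise and $s_j$ is the instant at which the $j$-th kick acts.

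\begin{setting}\label{set:move}
Assume Setting~\ref{set:main} with smooth data. Let $N\in\N$ and $\delta=T/(2N)$. For $\theta\in[0,1]$ and $j\in\{0,\dots,2N\}$ put
\[
s_j=j\delta\quad(j\text{ even}),\qquad s_j=(j-1+\theta)\delta\quad(j\text{ odd}).
\]
A dot denotes the derivative in $\theta$. A \emph{point} is a pair $p=(j,x)$ consisting of a level $j\in\{0,\dots,2N\}$ and an affine map $x\colon[0,1]\to\R^3$. For $r$ in the $i$-th \emph{step} $[i\delta,(i+1)\delta)$, call $p$ \emph{active} if $j>i$, and put
\[
\ell=(s_j-s_i)\one\{j>i\},\qquad y=x+\ell\omega,\qquad q=(i,y).
\]
The point $q$ is the \emph{child} of $p$ in direction $\omega$. For a tuple $\bp=(p_1,\dots,p_n)$, objects belonging to $p_a$ carry the index $a$, and those formed with a second direction $\tilde\omega$ carry a tilde. Put
\[
Q_{ac}=\ell_a\ell_c\,f(y_a-\tilde y_c),\qquad\lambda(\bp)=\delta+\max_a|\dot x_a| .
\]
Writing $\phi_q=\phi(X_r(q))$ for a function $\phi$ on $\R$, define $X$ by
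\begin{equation}\label{eq:X}
X_0(p)=g(s_j,x),\qquad dX_r(p)=\ell\int_\Sp\big[\sigma_q\,W(dr,y)+b_q\,dr\big]\dw .
\end{equation}
\end{setting}

Children are inactive, so $X_r(q)$ is constant during the step and \eqref{eq:X} is a finite recursion over the level. Since $s_j=\lfloor j\delta\rfloor_{2\delta}$ for $\theta=0$ and $s_j=j\delta$ for $\theta=1$, we have
\begin{equation}\label{eq:ends}
X_T(j,x)\big|_{\theta=0}=u^{2\delta}(j\delta,x(0)),\qquad X_T(j,x)\big|_{\theta=1}=u^{\delta}(j\delta,x(1)).
\end{equation}
Estimate \eqref{eq:bdg} and Gronwall's lemma give
\begin{equation}\label{eq:Xmom}
\sup_{\theta,r,p}\|X_r(p)\|_m\le C .
\end{equation}
Moreover $|\dot\ell|\le\delta$, so adding children to a tuple, or substituting them for its entries, at most doubles $\lambda$. Induction over the level shows that $\theta\mapsto X_r(p)$ is continuously differentiable in every $L^m(\mathbb P)$ and that
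\begin{equation}\label{eq:Xdot}
\|\dot X_r(p)\|_m\le C_*\lambda(p).
\end{equation}
This bound depends on the smoothness of $f$ and on $N$. It will be used only qualitatively.

\subsection{A representation of the derivative of the law}

Fix $\theta\in(0,1)$. By a \emph{kernel} we mean a symmetric function $S$ of non-empty tuples of points which vanishes on tuples of length at least four. For a multi-index $\ba=(a_1,\dots,a_k)$ in $\{1,\dots,n\}^k$ put $\bp_\ba=(p_{a_1},\dots,p_{a_k})$ and $\partial_\ba=\partial_{a_1}\cdots\partial_{a_k}$. A kernel acts on a function $F$ of $n$ variables by
\[
S[F;\bp]=\sum_{k=1}^3\frac1{k!}\sum_{|\ba|=k}S(\bp_\ba)\,\partial_\ba F\big(X_r(p_1),\dots,X_r(p_n)\big),
\]
where $|\ba|$ is the length of $\ba$. Let $q^{[\nu]}$ denote $\nu$ copies of $q$. For a possibly empty tuple $\bp$ put
\[
S\{\bp;\phi,q\}=\sum_{\nu\ge1}\frac{\phi^{(\nu)}_q}{\nu!}\,S(\bp,q^{[\nu]}),\qquad
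S\{\bp;q,\tilde q\}=\sum_{\nu,\tilde\nu\ge1}\frac{\sigma^{(\nu)}_q\sigma^{(\tilde\nu)}_{\tilde q}}{\nu!\,\tilde\nu!}\,S(\bp,q^{[\nu]},\tilde q^{[\tilde\nu]}).
\]
Only derivatives of orders one to three occur in these sums. Finally, $\bp^a$ and $\bp^{ac}$ denote $\bp$ with the indicated entries removed.

We now define two random kernels. The first, $\Gamma_r$, is non-zero only on pairs. It starts from $\Gamma_0=0$ and solves
\begin{equation}\label{eq:Gamma}
\frac{d}{dr}\Gamma_r(p_1,p_2)=\iint\Big[\dot Q_{12}\,\sigma_{q_1}\sigma_{\tilde q_2}+Q_{12}\,\sigma'_{q_1}\sigma'_{\tilde q_2}\,\Gamma_r(q_1,\tilde q_2)\Big]\dww .
\end{equation}
The second, $R_r$, starts from $R_0(p)=\dot X_0(p)$ on single points and from zero on longer tuples. It solves
\begin{align}
dR_r(\bp)={}&\sum_a\ell_a\int_\Sp\Big[R_r\{\bp^a;\sigma,q_a\}\,W(dr,y_a)+R_r\{\bp^a;b,q_a\}\,dr\Big]\dw\notag\\
&+\sum_{a<c}\iint Q_{ac}\,R_r\{\bp^{ac};q_a,\tilde q_c\}\dww\,dr+J_r(\bp)\,dr,\label{eq:R}
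\end{align}
where, with $n$ the length of $\bp$,
\begin{align}
J_r(\bp)={}&\sum_{a\ne c}\iint Q_{ac}\,\Gamma_r\{\bp^{ac};\sigma,q_a\}\,\sigma_{\tilde q_c}\dww\notag\\
&+\sum_a\ell_a\int_\Sp\Gamma_r\{\bp^a;b,q_a\}\dw+\one\{n=1\}\,\dot\ell_1\int_\Sp b_{q_1}\dw .\label{eq:J}
\end{align}
For $n\ge4$ both sides of \eqref{eq:R} vanish. Note that $\Gamma$ enters \eqref{eq:R} only through the Lebesgue integral of $J$.

These equations are again a finite recursion. Within a step, a tuple without active entries does not change. Every non-zero term containing $\Gamma$ or $R$ on the right-hand sides involves a tuple with fewer active entries than the one on the left. Induction over the step and over the number of active entries therefore defines adapted kernels $\Gamma$ and $R$, and it gives the qualitative bound
\begin{equation}\label{eq:qual}
\|\Gamma_r(\bp)\|_m+\|R_r(\bp)\|_m\le C_*\lambda(\bp).
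\end{equation}

\begin{proposition}\label{prop:rep}
Assume Setting~\ref{set:move}, let $\theta\in(0,1)$, and put $S=\Gamma+R$. Let $F\in C^3(\R^n)$ have polynomially growing derivatives up to order three. Then for all $r\in[0,T]$ and $\bp=(p_1,\dots,p_n)$,
\[
\frac d{d\theta}\,\E\big[F(X_r(p_1),\dots,X_r(p_n))\big]=\E\big[S_r[F;\bp]\big].
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:rep}]
Put $\cE_r(F,\bp)=\E[F(X_r(p_1),\dots,X_r(p_n))]$ and $\cS_r(F,\bp)=\E[S_r[F;\bp]]$. We show that $\dot\cE$ and $\cS$ solve the same hierarchy of equations, and then that this hierarchy has only one solution. In Steps 1 and 2 we take $F\in C_b^\infty$, possibly complex-valued.

\emph{Step 1: the equation for $\dot\cE$.} For a function $\cN$ of pairs $(F,\bp)$ define
\begin{align*}
(\cK\cN)(F,\bp)={}&\sum_a\ell_a\int_\Sp\cN\big(\partial_aF\otimes b,(\bp,q_a)\big)\dw\\
&+\frac12\sum_{a,c}\iint Q_{ac}\,\cN\big(\partial_a\partial_cF\otimes\sigma\otimes\sigma,(\bp,q_a,\tilde q_c)\big)\dww .
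\end{align*}
Define $\dot\cK$ in the same way with $\dot\ell_a$ and $\dot Q_{ac}$ in place of $\ell_a$ and $Q_{ac}$. Both operators are constant in $r$ within each step. It\^o's formula and \eqref{eq:cov} give $\partial_r\cE=\cK\cE$. By \eqref{eq:Xdot} we may differentiate the integrated form of this identity in $\theta$, which yields
\begin{equation}\label{eq:hier}
\partial_r\dot\cE=\cK\dot\cE+\dot\cK\cE .
\end{equation}

\emph{Step 2: the equation for $\cS$.} We claim that $\partial_r\cS=\cK\cS+\dot\cK\cE$. Write $\sum_\ba'$ for $\sum_{k\ge0}\frac1{k!}\sum_{|\ba|=k}$, and suppress the argument of $F$ and $G$. Leibniz' rule gives
\begin{align}
S[G\otimes b;(\bp,q)]={}&b_q\,S[G;\bp]+{\sum_\ba}'S\{\bp_\ba;b,q\}\,\partial_\ba G,\label{eq:L1}\\
S[G\otimes\sigma\otimes\sigma;(\bp,q,\tilde q)]={}&\sigma_q\sigma_{\tilde q}\,S[G;\bp]+{\sum_\ba}'S\{\bp_\ba;q,\tilde q\}\,\partial_\ba G\notag\\
&+{\sum_\ba}'\Big(S\{\bp_\ba;\sigma,q\}\sigma_{\tilde q}+S\{\bp_\ba;\sigma,\tilde q\}\sigma_q\Big)\partial_\ba G .\label{eq:L2}
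\end{align}
Apply It\^o's product rule to each summand $S_r(\bp_\ba)\,\partial_\ba F$ of $S_r[F;\bp]$. The martingale terms have mean zero by \eqref{eq:qual}. Three contributions to the drift remain.

First, the It\^o drift of the factors $\partial_\ba F$ contributes
\[
\sum_a\ell_a\int_\Sp b_{q_a}\,S[\partial_aF;\bp]\dw+\frac12\sum_{a,c}\iint Q_{ac}\,\sigma_{q_a}\sigma_{\tilde q_c}\,S[\partial_a\partial_cF;\bp]\dww .
\]
This is the part of $\cK\cS$ that comes from the first terms of \eqref{eq:L1} and \eqref{eq:L2}.

Second, the covariation of $R(\bp_\ba)$ with $\partial_\ba F$ contributes
\[
{\sum_\ba}'\sum_{a,c}\iint Q_{ac}\,R\{\bp_\ba;\sigma,q_a\}\,\sigma_{\tilde q_c}\,\partial_\ba\partial_a\partial_cF\dww .
\]
Here we singled out the entry of the multi-index that carries the stochastic integral, using $(k+1)/(k+1)!=1/k!$. By symmetry in $(a,\omega)$ and $(c,\tilde\omega)$, this is the part of $\cK\cS$ that comes from the last line of \eqref{eq:L2} with $R$ in place of $S$.

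Third, by \eqref{eq:Gamma}--\eqref{eq:J} the drift of $S(\bp)$ equals $\sum_aD_1(\bp^a;p_a)+\sum_{a<c}D_2(\bp^{ac};p_a,p_c)$, where for any tuple $\bp'$
\begin{align*}
D_1(\bp';p_a)={}&\int_\Sp\Big[\ell_a\,S\{\bp';b,q_a\}+\one\{\bp'=\emptyset\}\,\dot\ell_a\,b_{q_a}\Big]\dw,\\
D_2(\bp';p_a,p_c)={}&\iint\Big[Q_{ac}\Big(S\{\bp';q_a,\tilde q_c\}+\Gamma\{\bp';\sigma,q_a\}\sigma_{\tilde q_c}+\Gamma\{\bp';\sigma,\tilde q_c\}\sigma_{q_a}\Big)\\
&\qquad+\one\{\bp'=\emptyset\}\,\dot Q_{ac}\,\sigma_{q_a}\sigma_{\tilde q_c}\Big]\dww .
\end{align*}
Since $(k+1)/(k+1)!=1/k!$ and $\binom{k+2}2/(k+2)!=1/(2\,k!)$, this drift contributes
\[
{\sum_\ba}'\Big(\sum_aD_1(\bp_\ba;p_a)\,\partial_\ba\partial_aF+\frac12\sum_{a,c}D_2(\bp_\ba;p_a,p_c)\,\partial_\ba\partial_a\partial_cF\Big).
\]
After taking expectations, the dotted terms give $\dot\cK\cE$. The other terms give the parts of $\cK\cS$ not yet accounted for: the second terms of \eqref{eq:L1} and \eqref{eq:L2}, and the last line of \eqref{eq:L2} with $\Gamma$ in place of $S$. This proves the claim.

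\emph{Step 3: uniqueness.} Put $\cN=\dot\cE-\cS$. Then $\cN_0=0$ by the choice of $R_0$, and $\partial_r\cN=\cK\cN$ by Steps 1 and 2. By \eqref{eq:Xdot} and \eqref{eq:qual},
\begin{equation}\label{eq:Nbound}
|\cN_r(F,\bp)|\le C_*\lambda(\bp)\sum_{1\le|\ba|\le3}\sup|\partial_\ba F|,
\end{equation}
with $C_*$ independent of the length of $\bp$.

Suppose that $\cN_{i\delta}(F,\bp)=0$ for all $F\in C_b^\infty$ and all $\bp$, and let $r\in[i\delta,(i+1)\delta]$. Then for every $k\in\N$,
\begin{equation}\label{eq:iter}
\cN_r=\int_{i\delta}^r\frac{(r-r')^{k-1}}{(k-1)!}\,\cK^k\cN_{r'}\,dr' .
\end{equation}
Take $F(v)=e^{\mathrm i\xi\cdot v}$ with $\xi\in\R^n$. The points that $\cK$ appends are inactive, so later applications of $\cK$ differentiate only in the original $n$ variables. Consequently $(\cK^k\cN_{r'})(F,\bp)$ is an integral, against a complex measure of total variation at most $c^k$, of terms
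\[
\cN_{r'}\big(F\otimes\phi_1\otimes\dots\otimes\phi_{k'},(\bp,\mathbf q)\big),\qquad k'\le2k,\quad\phi_1,\dots,\phi_{k'}\in\{\sigma,b\},
\]
where $\mathbf q$ consists of children of entries of $\bp$. Here $c$ does not depend on $k$. Since $\sigma,b\in C_b^\infty$, \eqref{eq:Nbound} bounds each such term by $c^k$, after enlarging $c$. Letting $k\to\infty$ in \eqref{eq:iter} gives $\cN_r(F,\bp)=0$.

By Fourier inversion, $\cN_r(F,\bp)=0$ for all $F\in C_c^\infty(\R^n)$. Any $F$ as in the statement is a limit of such functions, with pointwise convergence of the derivatives up to order three under a common polynomial bound. Dominated convergence extends the identity to these $F$, and in particular to $C_b^\infty$. Induction over $i$ finishes the proof.
\end{proof}

\subsection{A priori bounds for the kernels}

We now bound $\Gamma$ and $R$ with constants that do not depend on $N$ or on the smoothness of $f$. Put $\kappa(0)=0$ and
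\[
I_\theta=\delta\kappa(\theta\delta)+\int_0^T\kappa .
\]
We have $s_j-s_{j-1}\ge\theta\delta$ and $s_j-s_i\ge(j-i-1)\delta$. Since $\kappa$ is non-increasing on $(0,\infty)$, every point satisfies
\begin{equation}\label{eq:I}
\int_0^T\kappa(\ell)\,dr=\delta\sum_{i<j}\kappa(s_j-s_i)\le I_\theta .
\end{equation}
By \eqref{eq:kappa} we also have
\begin{equation}\label{eq:Iint}
I_\theta\ge T,\qquad\int_0^1I_\theta\,d\theta\le2\int_0^T\kappa\le C .
\end{equation}
For two points define the ratio of their relative speed to their distance,
\[
\Lambda(p_1,p_2)=\frac{|\dot s_{j_1}-\dot s_{j_2}|+|\dot x_1-\dot x_2|}{|s_{j_1}-s_{j_2}|+|x_1-x_2|_*}.
\]
Note that $\Lambda(p,p)=0$.

\begin{lemma}\label{lem:Gamma}
Assume Setting~\ref{set:move} and let $\theta\in(0,1)$. Then for all $r,p_1,p_2$,
\[
\|\Gamma_r(p_1,p_2)\|_4\le C\big[\Lambda(p_1,p_2)+\delta I_\theta\big].
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:Gamma}]
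If $p_1$ or $p_2$ is inactive, then $Q_{12}=\dot Q_{12}=0$. Let both be active and put $L=\max\{\ell_1,\ell_2\}$. Integrating first over the larger sphere, Lemma~\ref{lem:one}(i) gives $\iint f(y_1-\tilde y_2)\dww\le C\kappa(L)/L$. Together with \eqref{eq:kappa} and a second use of Lemma~\ref{lem:one}(i), this shows
\begin{equation}\label{eq:Q}
\iint Q_{12}\dww\le C,\qquad\int_\Sp Q_{12}\,d\tilde\omega\le C\ell_1\kappa(\ell_2).
\end{equation}
With $w=y_1-\tilde y_2$ we have $\Lambda(q_1,\tilde q_2)=|\dot w|/|w|_*$ and
\[
\dot Q_{12}=(\dot\ell_1\ell_2+\ell_1\dot\ell_2)f(w)+\ell_1\ell_2\,\nabla f(w)\cdot\dot w .
\]
The absolute value of the first term integrates to at most $C\delta\kappa(L)$. Because $\ell_1-\ell_2=s_{j_1}-s_{j_2}$ for all $\theta$, the number $\Lambda$ in Lemma~\ref{lem:two} equals $\Lambda(p_1,p_2)$. That lemma and $\kappa(L)\le\kappa(\ell_1)$ therefore give
\begin{equation}\label{eq:key}
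\iint\Big[|\dot Q_{12}|+Q_{12}\,\Lambda(q_1,\tilde q_2)\Big]\dww\le C\big[\Lambda(p_1,p_2)+\delta\kappa(\ell_1)\big].
\end{equation}

We prove by induction over the steps that
\begin{equation}\label{eq:ind}
\|\Gamma_r(p_1,p_2)\|_4\le\beta_1(r)\Lambda(p_1,p_2)+\beta_2(r)\,\delta I_\theta
\end{equation}
whenever $\Lambda(p_1,p_2)<\infty$, where $\beta_1(r)=e^{C_1r}-1$, $\beta_2(r)=C_1e^{C_1(T+r)}$, and $C_1\le C$ is fixed below. Assume \eqref{eq:ind} up to the beginning of a step. On pairs of children $\Gamma$ is constant during the step, and $\beta_1,\beta_2$ increase. So \eqref{eq:ind} holds for these pairs throughout the step. Pairs of children with $\Lambda=\infty$ correspond to a null set of directions.

Now \eqref{eq:Gamma}, \eqref{eq:Xmom}, \eqref{eq:Q}, \eqref{eq:key}, and the boundedness of $\sigma'$ yield a constant $C_1$, not depending on $\beta_1,\beta_2$, such that
\[
\|\Gamma_r(p_1,p_2)\|_4\le C_1\int_0^r\Big[(1+\beta_1(r'))\big(\Lambda(p_1,p_2)+\delta\kappa(\ell_1)\big)+\beta_2(r')\,\delta I_\theta\Big]dr' .
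\]
By \eqref{eq:I} this is at most
\[
\Lambda(p_1,p_2)\,C_1\int_0^r(1+\beta_1)+\delta I_\theta\Big(C_1e^{C_1T}+C_1\int_0^r\beta_2\Big),
\]
which equals the right-hand side of \eqref{eq:ind}.
\end{proof}

\begin{lemma}\label{lem:R}
Assume Setting~\ref{set:move} and let $\theta\in(0,1)$. Then $\|R_r(\bp)\|_2\le C\lambda(\bp)I_\theta$ for all $r$ and $\bp$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:R}]
Let $\bp$ have length at most three and write $\lambda=\lambda(\bp)$. The only values of $\Gamma$ in \eqref{eq:J} are $\Gamma_r(q_a,q_a)$ and $\Gamma_r(p_e,q_a)$, where $p_e$ is an entry of $\bp$. Each is multiplied by a bounded derivative of $\sigma$ or $b$. We have $\Lambda(q_a,q_a)=0$ and $\Lambda(p_e,q_a)\le2\lambda/|y_a-x_e|_*$. So Lemma~\ref{lem:Gamma} bounds each of these values in $L^4(\mathbb P)$ by
\[
C\Big[\delta I_\theta+\lambda\sum_e|y_a-x_e|_*^{-1}\Big].
\]
Lemma~\ref{lem:one}(ii) and the second estimate in \eqref{eq:Q} give
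\[
\ell_a\int_\Sp\frac{d\omega}{|y_a-x_e|_*}\le C,\qquad\iint\frac{Q_{ac}}{|y_a-x_e|_*}\dww\le C\kappa(\ell_c).
\]
Using also \eqref{eq:Xmom}, the first estimate in \eqref{eq:Q}, and H\"older's inequality, we obtain
\[
\|J_r(\bp)\|_2\le C\Big[\delta I_\theta+\lambda+\lambda\sum_c\kappa(\ell_c)\Big].
\]
Since $\delta\le\lambda$, \eqref{eq:I} and \eqref{eq:Iint} imply
\begin{equation}\label{eq:Jbound}
\int_0^T\|J_r(\bp)\|_2\,dr\le C\lambda I_\theta .
\end{equation}

Put $\beta(r)=\sup_{r'\le r}\sup_\bp\|R_{r'}(\bp)\|_2/\lambda(\bp)$, which is finite by \eqref{eq:qual}. We have $\beta(0)\le C$. Every expression $R_r\{\cdots\}$ in \eqref{eq:R} is a combination, with coefficients bounded by $C$, of values of $R_r$ at tuples whose $\lambda$ is at most $2\lambda(\bp)$. Its $L^2(\mathbb P)$ norm is therefore at most $C\lambda(\bp)\beta(r)$. Hence \eqref{eq:bdg}, \eqref{eq:Q}, and \eqref{eq:Jbound} give
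\[
\beta(r)^2\le CI_\theta^2+C\int_0^r\beta(r')^2\,dr' ,
\]
and the claim follows from Gronwall's lemma.
\end{proof}

\subsection{Upper bounds for the weak approximation errors}

\begin{theorem}\label{thm:main}
Assume Setting~\ref{set:main}. Let $\Phi\in C^3(\R^n)$ and $\chi_1,\dots,\chi_n\in C^3(\R)$ have polynomially growing derivatives up to order three. Then there is $c\in(0,\infty)$ with the following property. Let $N\in\N$, $h=T/N$, let $M_1,\dots,M_n$ be signed Borel measures on $\{0,h,\dots,T\}\times\R^3$ of total variation at most one, and put
\[
\varphi(v)=\Phi\Big(\int\chi_1(v(z))\,M_1(dz),\dots,\int\chi_n(v(z))\,M_n(dz)\Big).
\]
Then
\begin{equation}\label{eq:main}
\big|\E[\varphi(u^0)]-\E[\varphi(u^h)]\big|\le c\,h .
\end{equation}
The constant $c$ depends only on $\Phi,\chi_1,\dots,\chi_n$ and on the quantities that determine $C$. In particular, it depends on the noise only through $\Psi$.
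\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Throughout, $c$ denotes constants with the stated dependence.

\emph{Step 1: smooth data and finitely supported measures.} Let the measures be carried by distinct points $z_e=(k_eh,x_e)$, $e=1,\dots,K$. Then $\varphi(v)=F(v(z_1),\dots,v(z_K))$, where
\[
F(w)=\Phi\Big(\Big(\sum_eM_a(\{z_e\})\,\chi_a(w_e)\Big)_{a=1,\dots,n}\Big).
\]
Use Setting~\ref{set:move} with $\delta=h/2$ and the points $p_e=(2k_e,x_e)$, where $x_e$ is constant in $\theta$.

By the chain rule, $\partial_\ba F$ is a sum of at most $c$ terms. Each is a derivative of $\Phi$ times a product of factors $M_a(\{z_e\})\chi_a^{(\nu)}(w_e)$, one for each block of a partition of the entries of $\ba$ into blocks of equal entries. Since $\sum_e|M_a(\{z_e\})|\le1$, the inequalities of H\"older and Minkowski and \eqref{eq:Xmom} give, independently of $K$,
\begin{equation}\label{eq:Fsum}
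\sum_{1\le|\ba|\le3}\big\|\partial_\ba F(X_T(p_1),\dots,X_T(p_K))\big\|_2\le c .
\end{equation}

The points $p_e$ have even level and do not move. So $\Lambda$ vanishes on all their pairs, and $\lambda=\delta$ on all their tuples. Lemmas~\ref{lem:Gamma} and~\ref{lem:R} give $\|S_T(\bp_\ba)\|_2\le C\delta I_\theta$. Proposition~\ref{prop:rep} and \eqref{eq:Fsum} then yield
\[
\Big|\frac d{d\theta}\,\E\big[F(X_T(p_1),\dots,X_T(p_K))\big]\Big|\le c\,\delta I_\theta,\qquad\theta\in(0,1).
\]
Integrating over $\theta$ and using \eqref{eq:ends} and \eqref{eq:Iint}, we obtain
\[
\big|\E[\varphi(u^h)]-\E[\varphi(u^{h/2})]\big|\le c\,h .
\]
The points $z_e$ belong to all dyadic refinements of the grid, so this estimate holds with $2^{-k}h$ in place of $h$ for every $k$. By Lemma~\ref{lem:smooth}(ii) and the moment bounds, $\E[\varphi(u^{2^{-k}h})]\to\E[\varphi(u^0)]$. Summing the geometric series proves \eqref{eq:main}.

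\emph{Step 2: general data.} Apply Step 1 to the data of Lemma~\ref{lem:smooth}(i). The constant $c$ does not depend on $\eps$. That lemma and the uniform moment bounds allow us to let $\eps\to0$ in both expectations.

\emph{Step 3: general measures.} For each non-zero $M_a$, with total variation $\|M_a\|$, draw $K$ independent points with law $|M_a|/\|M_a\|$, independently of $W$. Give each point the mass $\pm\|M_a\|/K$ according to the sign of $M_a$ there. Conditionally on the samples, Step 2 gives \eqref{eq:main} for these measures. For $v\in\{u^0,u^h\}$, the moment bounds show that the sampled integrals of $\chi_a(v)$ are bounded in every $L^m$ and converge in $L^2$ to $\int\chi_a(v)\,dM_a$. Letting $K\to\infty$ proves \eqref{eq:main} in general.
\end{proof}

\section{Weak and strong convergence rates for the hyperbolic Anderson model}\label{sec:anderson}

\subsection{Setting}

\begin{setting}\label{set:anderson}
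Assume Setting~\ref{set:main} with $\mu\ne0$, $u_0=v_0=0$, $b=0$, and $\sigma(v)=1+\gamma v$ for some $\gamma\in\R$.
\end{setting}

Here $w=1+\gamma u^0$ solves the hyperbolic Anderson model $\partial_t^2w=\Delta w+\gamma w\dot W$, and $\gamma=0$ is the case of additive noise. Note that $\E[u^h(t,x)]=0$.

\subsection{Lower bounds for the weak and strong approximation errors}

The next result shows that the rate in Theorem~\ref{thm:main} is attained for every admissible noise. It confirms the three-dimensional counterpart of the optimality conjecture in \cite{CJL}.

\begin{proposition}\label{prop:weaklower}
Assume Setting~\ref{set:anderson} and let $x\in\R^3$. Then
\begin{align*}
\lim_{N\to\infty}N\Big(\E|u^{T/N}(T,x)|^2-\E|u^0(T,x)|^2\Big)&=\frac T2\,\frac{d}{dt}\Big|_{t=T}\E|u^0(t,x)|^2\\
&\ge\frac T2\int_{|v|<2T}\frac{f(v)}{8\pi|v|}\,dv>0 .
\end{align*}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:weaklower}]
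Let $B$ be the Banach space of bounded uniformly continuous functions on $\R^3$. For $\phi\in B$ and $s,\ell\in(0,2T]$ put
\[
(A_s\phi)(x)=2s\int_\Sp(f\phi)(x+2s\omega)\dw,\qquad
(H_\ell\phi)(x)=\int_0^\ell(A_s\phi)(x)\,ds=\int_{|v|<2\ell}\frac{(f\phi)(x+v)}{8\pi|v|}\,dv ,
\]
and put $H_0=0$. We use Lemma~\ref{lem:one} with $4T$ in place of $T$. Its item (i) gives $\|A_s\|\le C\kappa(s)$ and $\|H_\ell\|\le C\int_0^\ell\kappa$. Cutting $f$ off smoothly in an $\eps$-neighbourhood of $\cL$ makes it bounded and Lipschitz. By item (iii), for small $\eps$ this changes $A_s$ by at most $Cs^{-1}\int_0^\eps\psi$ in norm. Hence $A_s$ maps $B$ into $B$ and is strongly continuous in $s>0$.

By \eqref{eq:cov}, the covariance $\E[u^h(t,x)u^h(t,x')]$ solves a linear Volterra equation, which has only one bounded solution by \eqref{eq:Q} and Gronwall's lemma. By \eqref{eq:density} this solution is $c^h(t)(x-x')$, where the $B$-valued function $c^h$ solves
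\begin{equation}\label{eq:volterra}
c^h(t)=\int_0^tH_{\lfloor t\rfloor_h-\lfloor s\rfloor_h}\big(1+\gamma^2c^h(s)\big)\,ds .
\end{equation}
Picard iteration gives a non-negative solution $c=c^0\in C([0,2T],B)$. It has the continuous derivative
\[
c'(t)=\int_0^tA_{t-s}\big(1+\gamma^2c(s)\big)\,ds\ge H_t1 .
\]

Put $\Theta(t,s)=H_{t-s}(1+\gamma^2c(s))$ for $0\le s\le t\le2T$. Then
\[
\partial_s\Theta(t,s)=-A_{t-s}\big(1+\gamma^2c(s)\big)+\gamma^2H_{t-s}c'(s).
\]
This function has norm at most $C_*\kappa(t-s)$, and it is uniformly continuous on $\{t-s\ge\eps\}$ for each $\eps>0$.

Let $h=T/N$, $n\le N$, and $t=(n+\frac12)h$. Apply the midpoint rule to $\int_0^{nh}\Theta(t,s)\,ds$. On one cell its error is at most $h$ times the integral of $\|\partial_s\Theta\|$ over the cell. It is also at most $h^2$ times the oscillation of $\partial_s\Theta$ on the cell. We use the second bound on cells contained in $\{t-s\ge\eps\}$, where the errors sum to $o(h)$, and the first bound on the other cells. Those cells and the omitted integral over $[nh,t]$ contribute at most $C_*h\int_0^{\eps+2h}\kappa$. As $\eps$ is arbitrary, we get, uniformly in $n\le N$,
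\[
c\big((n+\tfrac12)h\big)=h\sum_{k<n}H_{(n-k)h}\Big(1+\gamma^2c\big((k+\tfrac12)h\big)\Big)+o(h).
\]
By \eqref{eq:volterra} the sequence $c^h(nh)$ satisfies the same recursion without the error term. The discrete Gronwall lemma gives
\[
c^h(T)=c(T+h/2)+o(h)=c(T)+\tfrac h2\,c'(T)+o(h).
\]
Evaluating at the origin gives the limit and its lower bound.

Finally, if $f$ vanished almost everywhere near the origin, then $\int|\hat\eta_\eps|^2d\mu=f_\eps(0)=0$ for small $\eps$, with $\eta_\eps$ as in Lemma~\ref{lem:smooth}. This would force $\mu=0$. So the lower bound is positive.
\end{proof}

\begin{proposition}\label{prop:stronglower}
Assume Setting~\ref{set:anderson} and let $N\in\N$, $h=T/N$, $x\in\R^3$. Let $Z\in L^2(\mathbb P)$ be measurable with respect to the increments $(W_{(k+1)h}-W_{kh})(\phi)$, $0\le k<N$, $\phi\in\cH$. Then
\[
\E|u^0(T,x)-Z|^2\ge\frac T4\int_{|\xi|\ge6/h}\frac{\mu(d\xi)}{|\xi|^2}.
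\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:stronglower}]
Let $\phi_s\in\cH$ be the image of $(T-s)\dw$ under $\omega\mapsto x+(T-s)\omega$. Its Fourier transform is $e^{-\mathrm i\xi\cdot x}\sin((T-s)|\xi|)/|\xi|$. Let $\bar\phi_s$ be the average of $\phi$ over the grid cell containing $s$, and put $Y=\int_0^T\langle\phi_s-\bar\phi_s,dW_s\rangle$.

The centred Gaussian variable $Y$ is uncorrelated with the increments, hence independent of them, so $\E[YZ]=0$. Since $\E[\sigma(u^0)]=1$, It\^o's isometry gives
\[
\E[Y\,u^0(T,x)]=\int_0^T\langle\phi_s-\bar\phi_s,\phi_s\rangle_\cH\,ds=\E[Y^2].
\]
The Cauchy--Schwarz inequality now shows that $\E|u^0(T,x)-Z|^2\ge\E[Y^2]$.

For a cell $I$ and $|\xi|\ge6/h$,
\[
\int_I\sin^2((T-s)|\xi|)\,ds-\frac1h\Big(\int_I\sin((T-s)|\xi|)\,ds\Big)^2\ge\frac h2-\frac1{2|\xi|}-\frac4{h|\xi|^2}\ge\frac h4 .
\]
Summing over the cells and integrating against $|\xi|^{-2}\mu(d\xi)$ gives the required lower bound for $\E[Y^2]$.
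\end{proof}

\subsection{Riesz kernels and a noise with strong order zero}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
The kernel $f(x)=|x|^{-\alpha}$ satisfies Setting~\ref{set:main} with $\cL=\{0\}$ and with $\psi$ a constant multiple of $\max\{1,\rho^{1-\alpha}\}$. Its spectral measure is $\mu(d\xi)=c_\alpha|\xi|^{\alpha-3}d\xi$ with $c_\alpha>0$. Item (i) is Theorem~\ref{thm:main} with $\Phi=F$, $\chi_a(v)=v$, and $M_a$ the Dirac measure at $(T,x_a)$. The first statement of (ii) is Proposition~\ref{prop:weaklower}. The second follows from Proposition~\ref{prop:stronglower} with $Z=U^N_N(x)$, because $\int_{|\xi|\ge6/h}|\xi|^{\alpha-5}d\xi$ is a positive multiple of $h^{2-\alpha}$.
\end{proof}

\begin{corollary}\label{cor:zero}
The kernel $f(x)=\sum_{j\ge1}j^{-4}|x|^{-2+1/j}$ satisfies Setting~\ref{set:main}, so the weak error bound \eqref{eq:main} holds for it. If $\sigma,b,u_0,v_0$ are as in Setting~\ref{set:anderson}, then for every $\eps>0$ and $x\in\R^3$,
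\[
\lim_{N\to\infty}N^\eps\inf_Z\|u^0(T,x)-Z\|_2=\infty ,
\]
where the infimum is over all $Z$ admitted in Proposition~\ref{prop:stronglower}.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:zero}]
Condition \eqref{eq:H} holds with $\psi$ a constant multiple of $\sum_jj^{-4}\min\{\rho,1\}^{-1+1/j}$. Since $\int_0^1\rho^{-1+1/j}(1-\log\rho)\,d\rho=j+j^2$, we have $\Psi<\infty$. For every $j$, the measure $\mu$ dominates a positive multiple of $|\xi|^{-1-1/j}d\xi$. Proposition~\ref{prop:stronglower} therefore bounds the infimum from below by $c_jN^{-1/(2j)}$ with $c_j>0$. It remains to choose $j>1/(2\eps)$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize
\bibitem{ACLW} R.~Anton, D.~Cohen, S.~Larsson, and X.~Wang. Full discretization of semilinear stochastic wave equations driven by multiplicative noise. \emph{SIAM J. Numer. Anal.} 54 (2016).
\bibitem{Bou} N.~Bouleau. \emph{Error Calculus for Finance and Physics: The Language of Dirichlet Forms.} De Gruyter, 2003.
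\bibitem{BD} C.-E.~Br\'ehier and A.~Debussche. Kolmogorov equations and weak order analysis for SPDEs with nonlinear diffusion coefficient. \emph{J. Math. Pures Appl.} 119 (2018).
\bibitem{CDL} D.~Cohen, S.~Di Giovacchino, and A.~Lang. Fully discrete approximation of the semilinear stochastic wave equation on the sphere. arXiv:2602.00556.
\bibitem{CQ} D.~Cohen and L.~Quer-Sardanyons. A fully discrete approximation of the one-dimensional stochastic wave equation. \emph{IMA J. Numer. Anal.} 36 (2016).
\bibitem{CJL} S.~Cox, A.~Jentzen, and F.~Lindner. Weak convergence rates for temporal numerical approximations of stochastic wave equations with multiplicative noise. arXiv:1901.05535.
\bibitem{CJLS} J.~Cui, D.~Jin, H.~Liu, and D.~Sheng. Quantitative asymptotic error analysis and Richardson extrapolation for exponential Euler approximations of stochastic wave equations. arXiv:2610.16896.
\bibitem{Dal} R.~C.~Dalang. Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s. \emph{Electron. J. Probab.} 4 (1999).
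\bibitem{DMT} R.~C.~Dalang, C.~Mueller, and R.~Tribe. A Feynman--Kac-type formula for the deterministic and stochastic wave equations and other p.d.e.'s. \emph{Trans. Amer. Math. Soc.} 360 (2008).
\bibitem{DQ} R.~C.~Dalang and L.~Quer-Sardanyons. Stochastic integrals for spde's: a comparison. \emph{Expo. Math.} 29 (2011).
\bibitem{DS} R.~C.~Dalang and M.~Sanz-Sol\'e. H\"older--Sobolev regularity of the solution to the stochastic wave equation in dimension three. \emph{Mem. Amer. Math. Soc.} 199 (2009).
\bibitem{Deb} A.~Debussche. Weak approximation of stochastic partial differential equations: the nonlinear case. \emph{Math. Comp.} 80 (2011).
\bibitem{Gas} P.~Gassiat. Weak error rates of numerical schemes for rough volatility. \emph{SIAM J. Financial Math.} 14 (2023).
\bibitem{HM} P.~Harms and M.~S.~M\"uller. Weak convergence rates for stochastic evolution equations and applications to nonlinear stochastic wave, HJMM, stochastic Schr\"odinger and linearized stochastic Korteweg--de Vries equations. arXiv:1710.01273.
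\bibitem{Hau} E.~Hausenblas. Weak approximation of the stochastic wave equation. \emph{J. Comput. Appl. Math.} 235 (2010).
\bibitem{HHN} Y.~Hu, J.~Huang, and D.~Nualart. On H\"older continuity of the solution of stochastic wave equations in dimension three. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 2 (2014).
\bibitem{JJW} L.~Jacobe de Naurois, A.~Jentzen, and T.~Welti. Weak convergence rates for spatial spectral Galerkin approximations of semilinear stochastic wave equations with multiplicative noise. arXiv:1508.05168.
\bibitem{KM} S.~Klainerman and M.~Machedon. Space-time estimates for null forms and the local existence theorem. \emph{Comm. Pure Appl. Math.} 46 (1993).
\bibitem{KLP} M.~Kov\'acs, A.~Lang, and A.~Petersson. Weak convergence of fully discrete finite element approximations of semilinear hyperbolic SPDE with additive noise. arXiv:1909.04571.
\bibitem{KLL} M.~Kov\'acs, S.~Larsson, and F.~Lindgren. Weak convergence of finite element approximations of linear stochastic evolution equations with additive noise II. Fully discrete schemes. \emph{BIT} 53 (2013).
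\bibitem{NQ} D.~Nualart and L.~Quer-Sardanyons. Existence and smoothness of the density for spatially homogeneous SPDEs. \emph{Potential Anal.} 27 (2007).
\bibitem{Sle} D.~Slepian. The one-sided barrier problem for Gaussian noise. \emph{Bell System Tech. J.} 41 (1962).
\bibitem{Walsh} J.~B.~Walsh. On numerical solutions of the stochastic wave equation. \emph{Illinois J. Math.} 50 (2006).
\bibitem{Wang} X.~Wang. An exponential integrator scheme for time discretization of nonlinear stochastic wave equation. \emph{J. Sci. Comput.} 64 (2015).
\end{thebibliography}

\end{document}
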